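\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Char}{Char}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Equiangular lines in Euclidean spaces: the largest systems in dimensions 18 to 22}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the equiangular line systems of maximum cardinality in dimensions 19, 20, 21, and 22. In particular, those in dimensions 21 and 22 are unique. We also determine all systems of 57 equiangular lines in 18 dimensions that are spanned by rational vectors of length $\sqrt{10}$.
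\end{abstract}
\maketitle

\section{Introduction}

Lines through the origin of $\R^d$ form an \textbf{equiangular line system} if all pairs of them meet at one common angle. Let $N(d)$ be the largest cardinality of such a system. The values $N(21)=126$, $N(22)=176$, and $N(23)=276$ appear in the 1973 paper of Lemmens and Seidel~\cite{LS}. Asche's 72 lines in $\R^{19}$ and Taylor's 90 lines in $\R^{20}$ date from the same period.

Greaves, Syatriadi, and Yatsyna~\cite{GSY} proved that $N(17)=48$ and $N(18)\geqslant57$. They found their 57 lines by a random search among integer vectors of length $\sqrt{10}$. Greaves and Syatriadi~\cite{GS} then showed that $N(18)\leqslant59$. Very recently, Djaljapayan, Liao, and Yu~\cite{DLY} obtained $N(18)=57$, $N(19)=72$, and $N(20)=90$; the second equality was also proved by Greaves, Phan, and Zhu~\cite{GPZ}. Thus $N(d)$ is known for all $d\leqslant41$, and the numbers in \cite{GSY} cannot be improved.

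What remains is to find all systems that attain $N(d)$. For $d=23$ there is just one~\cite{GoS}, which we call the \textbf{Witt system}. For $d=18$, large families are constructed in \cite{LMTY,MSY}, each inside a fixed lattice. We prove the following theorem; the systems it names are defined in Section~\ref{sec:con}.

\begin{theorem}\label{thm:main}
The following hold up to isometry.
\begin{itemize}
\item[(i)] A system of $57$ equiangular lines in $\R^{18}$ is spanned by vectors of length $\sqrt{10}$ in $\Q^{18}$ if and only if it is a colouring system.
\item[(ii)] The systems of $72$ equiangular lines in $\R^{19}$ are precisely the Latin systems.
\item[(iii)] The systems of $90$ equiangular lines in $\R^{20}$ are precisely the hyperoval systems and the dodecad system.
\item[(iv)] There is exactly one system of $126$ equiangular lines in $\R^{21}$, and exactly one of $176$ in $\R^{22}$. Moreover, every system of more than $120$ equiangular lines in $\R^{21}$, or more than $157$ in $\R^{22}$, is contained in the Witt system.
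\end{itemize}
\end{theorem}

Part (i) covers every 57-line system that the search in \cite{GSY} can produce. Part (iv) says that the regular two-graphs with eigenvalues $25,-5$ and $35,-5$ are unique. The known ones have transitive automorphism groups~\cite{Tay}, so their descendants are unique too.

\begin{corollary}
There is a unique strongly regular graph with parameters $(125,52,15,26)$, and a unique one with parameters $(175,72,20,36)$.
\end{corollary}

All systems in Theorem~\ref{thm:main} have angle $\arccos(1/5)$, by \cite[Theorems 3.4, 3.6, and 4.5]{LS}, and they span $\R^d$ since they have more than $N(d-1)$ lines. The \textbf{norm} of a vector is its squared length. We represent a system by a set $X$ of $n$ vectors of norm $5/2$ with mutual inner products $\pm1/2$, and we change their signs freely. Their Gram matrix is $(S+5I)/2$, where $S$ is the \textbf{Seidel matrix}. Put $V=\operatorname{span}X$, $d=\dim V$, and $F=\sum_{u\in X}uu^\top$. Then
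\begin{equation}\label{eq:F}
\tr F=5n/2,\qquad \tr F^2=n(n+24)/4,
\end{equation}
which gives the \textbf{relative bound} $n\leqslant24d/(25-d)$.

Lattice methods for this problem are used in \cite{LMTY,MSY}. The idea of embedding the lines, together with prescribed roots, in a Niemeier lattice appears in \cite{DLY}. We use even lattices of rank 25 and determinant 2 instead, which works up to dimension 22. Theta series, applied as in Venkov's treatment of the Niemeier lattices \cite[Chapter 18]{CS}, show that all the lines are non-orthogonal to equally many roots. This leaves few enough root systems to examine by hand. We cite the computer-assisted bounds $N(17)\leqslant48$ and $N(18)\leqslant59$, and for part (i) also $N(18)\leqslant57$. No further machine computation is needed.

Section~\ref{sec:con} gives the constructions, and Section~\ref{sec:host} introduces the lattices. We list the candidate root systems in Section~\ref{sec:cand} and study their Weyl orbits in Section~\ref{sec:blocks}. Sections~\ref{sec:19}--\ref{sec:18} prove the four parts of Theorem~\ref{thm:main}.

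\section{Constructions in 18, 19, and 20 dimensions}\label{sec:con}

\subsection*{Colouring systems}
These are due to Lin, Munemasa, Taniguchi, and Yoshino~\cite{LMTY}; see also \cite{DLY}. For $B\subseteq\{1,\dots,10\}$ put $\pi(B)=\mathbf 1_B-\frac{|B|}{10}\mathbf 1$. Take a proper edge colouring $c$ of $K_{10}$ with colours from $\{1,\dots,10\}$, and twelve 5-sets of colours that pairwise share 2 or 3 elements. The 45 vectors $(\pi(\{c(e)\}),\pi(e))$ and the 12 vectors $(\pi(B),0)$ form a \textbf{colouring system} in $\R^{18}$.

\subsection*{Latin systems}
For each nonzero $a\in\mathbb F_3^2$ take a plane containing vectors $\omega_{a,i}$ $(i\in\mathbb F_3)$ of norm $2/3$ with sum zero. In $\R^3$ take four vectors of norm $1/2$ with inner products $-1/6$, one for each parallel class of $\mathbb F_3^2$, and let $t_\ell$ be the one belonging to the line $\ell$. These nine spaces are taken mutually orthogonal. For each of the eight lines $\ell=\{a,b,c\}$ missing $0$, choose a Latin square, that is, nine words $(i,j,l)\in\mathbb F_3^3$ that pairwise agree in at most one place. The 72 vectors
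\[
t_\ell+\omega_{a,i}+\omega_{b,j}+\omega_{c,l}
\]
have inner products $\pm1/2$, and form a \textbf{Latin system} in $\R^{19}$. Here $F$ acts as $9$ on each plane and as $12$ on $\R^3$.

\subsection*{Hyperoval systems}
Take orthogonal vectors $\rho_p$ of norm 2 indexed by the points of $PG(2,4)$, and fix a hyperoval. It has 15 secants and 6 external lines. On a secant meeting it in $p$ and $q$, take the four vectors $\frac12(\rho_p-\rho_q\pm\rho_a\pm\rho_b\pm\rho_c)$ whose three free signs have a prescribed product. On an external line $\ell$, choose a vector $v_\ell=\frac12\sum_{p\in\ell}\pm\rho_p$ and take the five vectors obtained from it by changing one sign. These 90 vectors are orthogonal to the sum of the $\rho_p$ over the hyperoval, and form a \textbf{hyperoval system} in $\R^{20}$. A related construction of complex frames is given in \cite{FMJ}.

On the hyperoval coordinates $F=12I-2J$, and on the others $F=10I+\sum v_\ell v_\ell^\top$. The Gram matrix of the $v_\ell$ is $(S_0+5I)/2$ for a Seidel matrix $S_0$ of order 6. Every $S_0$ occurs, since no three external lines are concurrent.

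\subsection*{The dodecad system}
Take 24 orthogonal vectors $\rho_p$ of norm 2, and complementary dodecads $D,D'$ of the Golay code. Exactly two octads meet $D'$ in a given pair $\{a,b\}$, and they cut $D$ into complementary hexads $H,H'$ \cite[Chapter 10]{CS}. Put $s_{ab}=\frac14(\sum_{p\in H}\rho_p-\sum_{p\in H'}\rho_p)$. Since octads meet evenly, $(s_{ab},s_{ac})=0$, and $(s_{ab},s_{a'b'})=\pm1/2$ for disjoint pairs. Delete two points $a_0,b_0$ from $D'$. The 90 vectors $s_{ab}\pm\frac12(\rho_a-\rho_b)$ for the remaining pairs form the \textbf{dodecad system}.

For fixed $a$, the eleven vectors $s_{ab}$ are an orthogonal basis of one and the same 11-dimensional space. On that space the remaining 45 pairs therefore satisfy
\begin{equation}\label{eq:dod}
\textstyle\sum s_{ab}s_{ab}^\top=6I+s_{a_0b_0}s_{a_0b_0}^\top.
\end{equation}
Hence $d=11+9$, and $F$ has eigenvalues $10,12,15$ with multiplicities $9,10,1$.

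These computations give the following consequence of Theorem~\ref{thm:main}.

\begin{corollary}
A Seidel matrix of $72$ equiangular lines in $\R^{19}$ has characteristic polynomial $(x+5)^{53}(x-13)^{16}(x-19)^3$. For $90$ lines in $\R^{20}$, the characteristic polynomials that occur are exactly $(x+5)^{70}(x-15)^9(x-19)^5\Char_{S_0}(x-20)$, where $S_0$ is a Seidel matrix of order $6$.
\end{corollary}

\begin{remark}
The dodecad system is not a hyperoval system, because their rational spans have determinants $30$ and $6$ modulo squares.

Asche's system is not unique either. Let $L$ be the lattice generated by all $8\cdot27$ vectors $t_\ell+\omega_{a,i}+\omega_{b,j}+\omega_{c,l}$. If every square is $i+j+l=0$, then $X$ lies in the kernel of the nonzero map $L\to\mathbb F_3$ given by $\omega_{a,i}\mapsto i$, $t_\ell\mapsto0$. Now change one square to $-i+j+l=0$, and let $\chi\colon L\to\R/\Z$ vanish on $X$. The other seven squares force $\chi(\omega_{a,i}-\omega_{a,0})=\mu i$, with $3\mu=0$ and $\mu$ independent of $a$. The altered square gives $\mu=-\mu$. So $\chi=0$ and $X$ generates $L$. The two systems thus generate lattices with different determinants.
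\end{remark}

\section{Even lattices of determinant 2}\label{sec:host}

From now on $18\leqslant d\leqslant22$ and $n>2d$. By the Hasse--Minkowski theorem, a positive definite rational quadratic space embeds in every such space whose dimension is larger by at least 3. Hence the rational span $V_\Q$ of $X$ satisfies
\[
V_\Q\oplus U\cong(A_1\oplus E_8^3)\otimes\Q
\]
for some space $U$. Moreover, $U$ contains a copy of every positive definite even lattice of rank at most $22-d$.

\begin{lemma}\label{lem:host}
Let $K\subset U$ be an even lattice. There is an even lattice $T\subset V_\Q\oplus U$ of rank $25$ and determinant $2$ with $K\subset T$ and $X\subset T^*$. No vector of $T^*$ has norm $1/2$.
\end{lemma}
\begin{proof}
Take $g\in E_7^*$ of norm $3/2$. Then $K$, $E_7$, and the vectors $u+g$ $(u\in X)$ generate an even lattice in $V_\Q\oplus U\oplus(E_7\otimes\Q)\cong E_8^4\otimes\Q$. Enlarge it to a maximal even lattice $M$. Maximal lattices form one genus \cite[91:2]{OM}, so $M$ is unimodular. Since $E_7$ has no proper even overlattice, it is primitive in $M$. Its orthogonal complement $T$ thus has determinant 2, and $T^*$ is the projection of $M$, which contains $X$.

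Inner products between vectors of $T^*\setminus T$ lie in $\frac12+\Z$. A vector of norm $1/2$ would therefore give $F$ an eigenvalue at least $n/2$. Then $\tr F^2\geqslant n^2/4+4n^2/(d-1)$, contrary to \eqref{eq:F}.
\end{proof}

We call $T$ a \textbf{host} for $X$. Let $\Omega\supseteq X$ contain one vector from each pair $\pm u$ of norm $5/2$ in $T^*$. Let $R$ be the root system of $T$, and $R^+$ a set of positive roots. Define $Q$ and $k$ by
\[
Q=\sum_{\rho\in R^+}\rho\rho^\top,\qquad |R|=\tr Q=12k+6,
\]
and write $Q(x)=x^\top Qx$. On the span of a component of $R$, the operator $Q$ is multiplication by the Coxeter number of that component.

\begin{proposition}\label{prop:theta}
We have $|\Omega|=12k+276$ and, for all $x\in\R^{25}$,
\begin{align}
\sum_{u\in\Omega}(u,x)^2&=(6k+30)|x|^2-10Q(x),\label{eq:two}\\
\sum_{u\in\Omega}(u,x)^4&=3(k+3)|x|^4-6|x|^2Q(x)+2\sum_{\rho\in R^+}(\rho,x)^4.\label{eq:four}
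\end{align}
\end{proposition}
\begin{proof}
Let $P$ be a harmonic form of degree $j\in\{0,2,4\}$. The series $\sum_{y\in T^*}P(y)q^{2|y|^2}=\sum c_iq^i$ is a modular form of weight $25/2+j$ on $\Gamma_0(4)$, with $c_i=0$ unless $i\equiv0,1\pmod4$. By \cite[Proposition 1]{Koh}, every such form equals
\[
f(4\tau)\,(1+2q+2q^4+O(q^8))+g(4\tau)\,(1-10q-70q^4-48q^5+O(q^8)),
\]
where $f$ and $g$ have level 1 and weights $12+j$ and $10+j$. By Lemma~\ref{lem:host}, $c_1=0$.

For $P=1$, the constant term of $f$ is $5/6$ and $g=E_{10}/6=1/6-44q+\cdots$. Hence $c_5=2c_4+540$, which gives $|\Omega|$. For $j>0$ both $f$ and $g$ are cusp forms, and no nonzero cusp form has weight 14. So $c_5=-10c_4$ for $j=2$, and $c_5=2c_4$ for $j=4$.

The first relation says that $\sum_\Omega uu^\top+10Q$ is scalar, and its trace gives \eqref{eq:two}. The second says that $\sum(u,x)^4-2\sum(\rho,x)^4$ is divisible by $|x|^2$, so it is determined by its Laplacian. By \eqref{eq:two}, that Laplacian is $(180k+900)|x|^2-348Q(x)$. This is also the Laplacian of $3(k+3)|x|^4-6|x|^2Q(x)$.
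\end{proof}

\begin{lemma}\label{lem:count}
Let $\rho,\rho'$ be roots whose components have Coxeter numbers $h,h'$.
\begin{itemize}
\item[(a)] For $u\in\Omega$ we have $(u,\rho)\in\{0,\pm1\}$. Distinct $u,u'\in\Omega$ have inner product $\pm3/2$ if one of $u\pm u'$ is a root, and $\pm1/2$ otherwise.
\item[(b)] Each $u\in\Omega$ is non-orthogonal to exactly $k$ positive roots.
\item[(c)] $\tr Q^2=6k^2+12k+18$.
\item[(d)] Exactly $12k+60-20h$ vectors of $\Omega$ are non-orthogonal to $\rho$.
\item[(e)] If $\rho\perp\rho'$, then exactly $4(k+3-h-h')+2t$ vectors of $\Omega$ are non-orthogonal to both, where $t$ is the number of positive roots non-orthogonal to both.
\end{itemize}
\end{lemma}
\begin{proof}
If $(u,\rho)=2$ then $u-\rho$ has norm $1/2$. With the Cauchy--Schwarz inequality, this gives (a). Suppose $u$ is non-orthogonal to $j$ positive roots. Then $j$ vectors of $\Omega$ have inner product $\pm3/2$ with $u$, and \eqref{eq:two} at $x=u$ reads $3k+75+2j=15k+75-10j$. This proves (b). Next, $k|\Omega|=\sum_\Omega Q(u)=(6k+30)\tr Q-10\tr Q^2$ gives (c). For (d), put $x=\rho$ in \eqref{eq:two}. For (e), put $x=\alpha\rho+\beta\rho'$ in \eqref{eq:four} and compare coefficients of $\alpha^2\beta^2$.
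\end{proof}

The integrality of $k$, and an equivalent form of (c), go back to Borcherds~\cite{Bor}, who classified these lattices. We do not need his classification.

Let $m(\rho)$ be the number of vectors of $X$ non-orthogonal to $\rho$. By Lemma~\ref{lem:count}(b),
\begin{equation}\label{eq:kn}
\sum_{\rho\in R^+}m(\rho)=\tr FQ=kn.
\end{equation}
We call $\rho$ \textbf{active} if $m(\rho)>0$. The inactive roots are those in $V^\perp$.

\begin{lemma}\label{lem:active}
Let $\rho$ be an active root in a component with Coxeter number $h$, and let $m=m(\rho)$. Then
\[
n-N(d-1)\leqslant m\leqslant\min\{6k+30-10h,\ 3(d-1)/2\},
\]
and the projection of $\rho$ onto $V$ has norm at least $2m/(m+4)$.
\end{lemma}
\begin{proof}
The other $n-m$ vectors lie in a hyperplane of $V$, which gives the lower bound. The reflection in $\rho$ pairs off the lines counted in Lemma~\ref{lem:count}(d), and $X$ contains at most one line of each pair.

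Choose signs so that $(u,\rho)=1$ for the $m$ vectors. Their sum has norm at most $m(m+4)/2$ and inner product $m$ with $\rho$, which gives the last claim. The vectors $u-\rho/2$ have norm 2 and inner products $0$ or $-1$, so they form a union of Dynkin and extended Dynkin diagrams. If no diagram is extended, then the vectors $u$ are independent and $m\leqslant d$. An extended diagram satisfies a relation with positive coefficients, which puts $\rho$ in the span of the vectors $u$. In that case all the diagrams lie in $V\cap\rho^\perp$, and each has at most $3/2$ times as many vertices as its rank.
\end{proof}

\section{Candidate root systems in 19 and 20 dimensions}\label{sec:cand}

In this section $(d,n)$ is $(19,72)$ or $(20,90)$, and $K$ contains two orthogonal roots. Since $k=0$ forces $R=A_2$, we have $k\geqslant1$.

Every active root has $m\geqslant13$, because $N(18)\leqslant59$ and $N(19)\leqslant76$. By Lemma~\ref{lem:active}, its projection onto $V^\perp$ has norm less than $1/2$, so it is orthogonal to every inactive root. Thus \emph{each component of $R$ is either wholly active or wholly inactive}.

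Put $d'=25-d$, and let $\sigma$ be the trace of the compression of $Q$ to $V^\perp$. The square of the compression of $Q$ to $V$ has trace at most $\tr Q^2-\sigma^2/d'$. Apply the Cauchy--Schwarz inequality to the traceless parts of this compression and of $F$. By \eqref{eq:F} and \eqref{eq:kn},
\[
\Big(kn-\frac{5n}{2d}(\tr Q-\sigma)\Big)^2\leqslant\Big(\frac{n(n+24)}4-\frac{25n^2}{4d}\Big)\Big(\tr Q^2-\frac{\sigma^2}{d'}-\frac{(\tr Q-\sigma)^2}{d}\Big).
\]
By Lemma~\ref{lem:count}(c), this simplifies to
\begin{align*}
(25\sigma-108k-144)^2&\leqslant36(k+3)(17-k)\leqslant60^2 &&(d=19),\\
(10\sigma-39k-57)^2&\leqslant(k+3)(93-9k)\leqslant20^2 &&(d=20).
\end{align*}
Consequently
\begin{equation}\label{eq:sigma}
\sigma\geqslant4.32k+3.36\quad(d=19),\qquad\sigma\geqslant3.9k+3.7\quad(d=20).
\end{equation}
For $d=19$, the quadratic inequality also gives $\sigma>12$ when $k=2$, and $\sigma>25$ when $k=5$.

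\begin{table}[ht]
\centering
\begin{tabular}{r|l|l}
$k$&$R$&type $[\text{size},\text{bound}]$\\\hline
1&$A_1^9$ $\dagger$&\\
2&$\mathbf{A_2}A_1^{12}$ $\dagger$&$(1,1)\,[4,2]$\\
3&$A_2^4A_1^9$&$(2,1)\,[6,2]$,\quad$(1,1,1)\,[8,4]$\\
3&$\mathbf{A_3}A_1^{15}$ $\dagger$&$(1,1,1)\,[8,4]$\\
4&$\mathbf{A_3}A_2^5A_1^6$&$(2,2)\,[9,3]$,\quad$(2,1,1)\,[12,4]$\\
5&$\mathbf{A_4}A_2^6A_1^5$&$(2,2,1)\,[18,6]$,\quad$(1^5)\,[16,5]$\\
5&$\mathbf{D_4}A_1^{21}$ $\dagger$&$(1^5)\,[16,5]$\\
6&$\mathbf{D_4}A_2^9$&$(2,2,2)\,[27,9]$\\
7&$\mathbf{A_5}A_3^4A_1^6$&$(3,3,1)\,[32,8]$,\quad$(4,3)\,[24,6]$,\quad$(4,1,1,1)\,[24,6]$\\
7&$\mathbf{A_5}A_3^3A_2^4$&$(3,2,2)\,[36,9]$,\quad$(4,3)\,[24,6]$\\
9&$\mathbf{D_5}A_3^6A_1$ $\dagger$&$(3,3,3)\,[64,16]$,\quad$(4,4,1)\,[36,8]$\\
13&$\mathbf{D_6}D_4^4A_1^3$&$(6,6,1)\,[64,10]$\\
13&$\mathbf{D_6}A_5^3A_3$&\\
15&$\mathbf{E_6}A_5^3D_4$&$(5,5,5)\,[216,36]$,\quad$(9,6)\,[80,11]$
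\end{tabular}
\medskip
\caption{Candidate root systems. The last column is explained in Section~\ref{sec:blocks}, and is blank where it is not needed.}\label{tab}
\end{table}

\begin{lemma}\label{lem:cand}
The root system $R$ appears in Table~\ref{tab}, and is marked $\dagger$ if $d=20$. The bold component is inactive.
\end{lemma}
\begin{proof}
Let $C$ be a component with the largest Coxeter number $h$. By \eqref{eq:sigma}, $h\geqslant\sigma/d'\geqslant0.72k+0.56$. If $C$ has rank at least 7, then it is active, so $h\leqslant0.6k+1.7$ by Lemma~\ref{lem:active}. This gives $k\leqslant9$ and $h\leqslant7$, which is impossible at that rank.

By Lemma~\ref{lem:count}(e), the other components have Coxeter number at most $\min\{h,k+3-h\}$. Within $C$, we may take $t=4$ for $A_r$ $(r\geqslant3)$ and $t=8$ for $D_r$. This gives $k\geqslant2h-5$ and $k\geqslant2h-7$ respectively. For $E_6$, Lemma~\ref{lem:count}(d) gives $k\geqslant15$. Now $\sigma$ is at most the sum of the $d'$ largest eigenvalues of $Q$. Comparing with \eqref{eq:sigma} leaves these values of $k$:
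\[
\begin{array}{c|cccccccccc}
C&A_1&A_2&A_3&A_4&D_4&A_5&A_6&D_5&D_6&E_6\\\hline
d=19&1&\leqslant3&3,4&5&5,6&7&-&9&13&15\\
d=20&1&\leqslant2&3&-&5&-&-&9&-&-
\end{array}
\]
The ranks $r_i$ and Coxeter numbers $h_i$ of the components satisfy $\sum r_ih_i=12k+6$ and $\sum r_ih_i^2=6k^2+12k+18$. The solutions are the entries of Table~\ref{tab}.

The bold component has $6k+30-10h<13$, and so is inactive, unless $k=4$. Suppose $k=4$ and $A_3$ is active. Then the projection $P$ onto its span equals $\frac14\sum\rho\rho^\top$, summed over six active roots, so its compression to $V^\perp$ has trace less than $3/4$. Since $3I+P-Q$ is positive semidefinite, $\sigma<19$. This contradicts \eqref{eq:sigma}.
\end{proof}

\section{Blocks}\label{sec:blocks}

A \textbf{block} is an orbit of the Weyl group of $R$ on the lines spanned by $\Omega$. By Lemma~\ref{lem:count}(a), vectors from different blocks have inner product $\pm1/2$. Also, the projection of $u\in\Omega$ onto a component $C$ is zero or a minuscule weight. If it is non-orthogonal to $w_C$ positive roots, then its norm is $w_C/h_C$. Thus
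\begin{equation}\label{eq:type}
\textstyle\sum_Cw_C=k,\qquad\sum_Cw_C/h_C\leqslant5/2.
\end{equation}
The block of $u$ \textbf{involves} $C$ if $w_C>0$, and its \textbf{type} is the list of nonzero $w_C$.

We recall the orbits of minuscule weights \cite[Chapter 4]{CS}. For $A_r$ they have $w=j(r+1-j)$ and size $\binom{r+1}j$, and are simplices when $w=r$. For $D_r$, including $D_3=A_3$, there is an orbit $\{\pm e_1,\dots,\pm e_r\}$ with $w=2r-2$, where the $e_i$ are orthonormal. There are also two orbits of size $2^{r-1}$ with $w=\binom r2$. For $E_6$ and $E_7$ we have $w=16$ and $w=27$.

The size $b$ of a block is the product of the sizes of these orbits, halved if $-u$ is conjugate to $u$. A given root of $C$ is non-orthogonal to $bw_C/|C^+|$ lines of the block. Given roots of distinct components $C,C'$ are both non-orthogonal to
\begin{equation}\label{eq:pair}
bw_Cw_{C'}/(|C^+||C'^+|)
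\end{equation}
of them.

\begin{lemma}\label{lem:blocks}
Consider a row of Table~\ref{tab} whose last entry is not blank. Each block not involving a bold component has one of the listed types and sizes. Two components that can occur together in a listed type do so in exactly one block of a listed type, except possibly for two copies of $A_1$ when $k=7$.
\end{lemma}
\begin{proof}
The only unlisted solutions of \eqref{eq:type} are $(1^4)$ for $k=4$ and $(2,1,1,1)$ for $k=5$. For two copies of $A_1$ these make \eqref{eq:pair} exceed the total $4(k+3-h-h')$ from Lemma~\ref{lem:count}(e). For every listed type, \eqref{eq:pair} equals that total. Finally, by \eqref{eq:type}, a block involving the bold component involves at most one other, except that it may involve several copies of $A_1$ when $k=7$ or $13$.
\end{proof}

\begin{lemma}\label{lem:caps}
The number of vectors of $X$ in a block is at most the bound in Table~\ref{tab}. If $X$ has at least seven vectors in a block of type $(4,4,1)$, or six in a block of type $(4,1,1,1)$, then $V$ contains the copies of $A_3$ involved.
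\end{lemma}
\begin{proof}
\emph{Types $(4,4,1)$ and $(6,6,1)$.} The vectors are $\rho/2\pm e_i\pm f_j$, with $i,j\leqslant3$ or $i,j\leqslant4$. Three vectors $\pm e_i\pm f_j$ cannot sum to zero, so the diagrams in the proof of Lemma~\ref{lem:active} contain no triangle. Diagrams of total rank $r$ therefore have at most $4r/3$ vertices, which gives the bounds 8 and 10. In the first type, seven vectors require $r=6$ and an extended diagram. They then span $\rho$ and all the $e_i$ and $f_j$.

\emph{Types $(4,1,1,1)$ and $(9,6)$.} The vectors are $e_i+\gamma$, where $i\leqslant r$ and $\gamma$ runs over $p$ antipodal pairs of norm $3/2$. In $X$, no pair is used with two different indices $i$. The vectors $\gamma$ used with one index have inner products at most $-1/2$. So they form either one antipodal pair, or at most four vectors from distinct pairs. If $t$ indices are of the first kind, the number of vectors is at most
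\begin{equation}\label{eq:cross}
\min\{p+t,\ 4r-2t\}.
\end{equation}
For $(r,p)=(3,4)$ this is at most 6, and equality requires $t\geqslant2$. If $t=3$, all $e_i$ lie in $V$. If $t=2$, we may assume that $V$ contains $e_1,e_2,\gamma_1,\gamma_2,e_3+\gamma_3,e_3+\gamma_4$, where $\gamma_1+\dots+\gamma_4=0$. Then $e_3\in V$ too.

For $(r,p)=(4,10)$ the pairs are the bisections of a 6-set. Twelve vectors would require $t=2$, and two indices each using four triples that pairwise share one point. Four such triples form a Pasch configuration (compare \cite{MSY}), and use all four bisections that split every edge of some perfect matching. But the union of two perfect matchings is bipartite, so some bisection would be used with both indices.

\emph{Type $(1^5)$.} Choose signs so that the vectors correspond to binary words of even weight, one of them zero. The others are then pairwise intersecting 2-subsets of a 5-set, so there are at most four. If there are four, they form a star, and the five vectors arise from a single vector by changing one sign in all possible ways.

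\emph{The remaining types.} Here the block is a product of orbits, at least one of which is a simplex. Two vectors differing only in the largest simplex differ by a root. The bound is the size of the block divided by the size of that simplex.
\end{proof}

\section{Systems of 72 lines in 19 dimensions}\label{sec:19}

Let $(d,n)=(19,72)$. Take for $K$ the first of $D_4\oplus A_2$, $D_4$, $A_1^3$ that embeds in $U$. We rule out every candidate except $D_4A_2^9$.

\begin{lemma}\label{lem:small}
The root system $R$ is not in the first six rows of Table~\ref{tab}.
\end{lemma}
\begin{proof}
These systems contain no $D_4$, and $A_1^4\otimes\Q\cong D_4\otimes\Q$. By the choice of $K$, the largest number of mutually orthogonal inactive roots is therefore exactly three. Let $W$ be the orthogonal complement of the inactive roots in $V^\perp$. Write $x_a$ for the projection onto $W$ of an active positive root $\rho_a$. Put $a$ and $b$ in the same \textbf{class} if $x_a=\pm x_b$.

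\emph{Case $A_1^9$.} Six positive roots are active, so \eqref{eq:kn} gives $72\geqslant6\cdot13$, which is false.

\emph{Case $A_2A_1^{12}$.} Ten positive roots are active and $\dim W=2$. The $x_a$ span $W$, since otherwise $Q$ vanishes on a vector of $V^\perp$ and $\sigma\leqslant12$. A block with two vectors of $X$ puts one of $\rho_a\pm\rho_b$ in $V$, so $a$ and $b$ share a class. Each $a$ has at least 13 vectors in nine blocks, so each class has at least five members. Hence there are two classes of size five, and $n\leqslant45+20$.

\emph{Case $A_2^4A_1^9$.} Three components are inactive. The blocks of type $(1,1,1)$ form an affine plane of order 3. If $0,1,2,3$ of the inactive components are copies of $A_1$, then $n$ is at most $18+48$, $32+32$, $42+20$, $48+12$ respectively.

\emph{Case $A_3A_1^{15}$.} The blocks of type $(1,1,1)$ form a Steiner triple system on 15 points, one of which is inactive. This leaves 14 points and 28 triples, six through each point. The $x_a$ span the plane $W$, since $\sigma>16$. Call a triple \textbf{heavy} if it carries at least three vectors of $X$. Their sign patterns differ pairwise in exactly two places, so a heavy triple lies in one class. If it carries four vectors, then $x_a=0$ on it.

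Since $m\geqslant13$, every class contains a heavy triple. Choose heavy triples $B,B'$ in two different nonzero classes. Twelve of the 28 triples miss $B$, twelve miss $B'$, and at most $28-2-30+9=5$ miss both. So a class of size $\alpha$ contains at most $\min\{12,\frac\alpha3\lfloor\frac{\alpha-1}2\rfloor\}$ triples. With two classes, there are at most 15 heavy triples, and none carries four vectors. With more classes, there are at most 10 heavy triples, and at most five carry four vectors. Either way $n\leqslant2\cdot28+15=71$.

\emph{Cases $A_3A_2^5A_1^6$ and $A_4A_2^6A_1^5$.} Besides the bold component, one more is inactive. If it were $A_1$, then $\sigma\leqslant20$ or $\sigma\leqslant25$ respectively, which is too small. So it is $A_2$. Lemmas~\ref{lem:blocks} and~\ref{lem:caps} give $n\leqslant6\cdot3+12\cdot4$ or $n\leqslant10\cdot6+5$ respectively.
\end{proof}

For the rest of this section, $W$ is the orthogonal complement of the bold component in $V^\perp$. When $k$ is 7 or 9, it is spanned by a unit vector $x$, and \eqref{eq:sigma} gives $Q(x)>3$ or $Q(x)>2$ respectively. In both cases $x$ is non-orthogonal to some component $A_3$.

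\begin{lemma}
We have $k\ne7$.
\end{lemma}
\begin{proof}
We show that $x$ is orthogonal to each component $C\cong A_3$. By Lemma~\ref{lem:count}(d), a root of $C$ is non-orthogonal to 64 vectors of $\Omega$. A block of type $(4,3)$ involving $C$ supplies 16 of them if $w_C=4$, and 12 if $w_C=3$.

Let $R=A_5A_3^4A_1^6$, and let $C$ be involved in $\alpha\leqslant3$ blocks of type $(3,3,1)$ and $\beta$ of type $(4,1,1,1)$. Lemma~\ref{lem:blocks} gives $\alpha+3\beta=6$. If $(\alpha,\beta)=(0,2)$, then $C$ is in three blocks of type $(4,3)$, and the count is at least $32+36>64$. So $(\alpha,\beta)=(3,1)$ for every $C$, and $n\leqslant6\cdot8+4\cdot6=72$. Equality holds, so $C\subset V$ by Lemma~\ref{lem:caps}.

Let $R=A_5A_3^3A_2^4$. Then $n\leqslant6\cdot9+3\cdot6=72$, so each block attains its bound. Two blocks of type $(3,2,2)$ involve $C$, and they supply 36 vectors. Hence one block of type $(4,3)$ has $w_C=4$. In it, $X$ pairs each of $\pm e_1,\pm e_2,\pm e_3$ with one of four simplex vertices, and different indices use different vertices. Two indices thus use a single vertex each, so two of the $e_i$ lie in $V$. The projection of $x$ onto $C$ is a multiple of the third. It therefore takes values $t,t,-t,-t$ on either simplex of weights of $C$.

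In a block of type $(3,2,2)$ involving $C$, the set $X$ fills a $3\times3$ array from four symbols, with no repeat in a row or column. Orthogonality to $x$ says that $a_i+b_j+c_l=0$ when cell $(i,j)$ holds symbol $l$. Here the $c_l$ are $t,t,-t,-t$, and constants are absorbed into the $a_i$. Some symbol occurs three times, say on the diagonal. Then the symbol in cell $(i,j)$ determines $a_i-a_j$. If the $a_i$ are not all equal, two cells in a common row or column have $a_i-a_j>0$. These, their transposes, and the diagonal need five symbols. So the $a_i$ are equal. Then three of the $c_l$ are equal, and $t=0$.
\end{proof}

\begin{lemma}\label{lem:large}
We have $k\notin\{9,13,15\}$.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:blocks} and~\ref{lem:caps} give $n\leqslant36+3\cdot11$ for $E_6A_5^3D_4$, and $n\leqslant6\cdot10$ for $D_6D_4^4A_1^3$.

For $D_6A_5^3A_3$, the restrictions of $Q$ and $Q^2$ to $V$ have traces 102 and 588. By \eqref{eq:F} and \eqref{eq:kn}, $\tr(F+\frac34Q-\frac{27}2I)^2=0$ on $V$. So $m(\rho)=21$ for every root of $A_3$. But $m(\rho)+m(\rho')+m(\rho+\rho')$ is even whenever $\rho+\rho'$ is a root.

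For $D_5A_3^6A_1$, the blocks of type $(4,4,1)$ split the six copies of $A_3$ into three pairs. The blocks of type $(3,3,3)$ form four triples. Each triple meets every pair, and any two triples share one member. Let $J\neq\emptyset$ be the set of copies of $A_3$ non-orthogonal to $x$. A pair carries at most 8 vectors, and at most 6 if it meets $J$.

A triple carries a partial Latin square of order 4 whose entries satisfy $a_i+b_j+c_l=\kappa$. Here $a,b,c$ list the values of $x$ on the three simplices, so each has sum zero. As $\dim R^\perp=1$, we have $\kappa=0$ exactly when $x\in\operatorname{span}R$. We obtain the following bounds.
\begin{itemize}
\item A triple inside $J$ carries at most 13 vectors, by the relative bound in dimension 9.
\item A triple with one or two members in $J$ carries at most 12. Indeed, we may take $a\neq0$ and $c=0$, and then no column is full.
\item If $\kappa=0$, a triple with one member in $J$ carries at most 8, since at most two $a_i$ vanish.
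\item If $\kappa\ne0$, a triple missing $J$ carries none.
\end{itemize}
Suppose first that no triple missing $J$ carries a vector. Then $n\leqslant52+18$ if $J$ contains a triple, and $n\leqslant48+22$ otherwise. In the remaining case $\kappa=0$ and $J$ misses a triple. For $|J|=1,2,3$ we get $n\leqslant48+22$, $44+20$, $52+18$ respectively. In all cases $n\leqslant70$.
\end{proof}

\begin{lemma}\label{lem:plane}
We have $R\ne D_4A_1^{21}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:blocks}, the blocks are the lines of $PG(2,4)$, whose points are the 21 positive roots $\rho_p$ outside $D_4$. Use these roots as coordinates for the 2-dimensional space $W$. Any five vectors of $X$ are independent, so a line on which $W$ has rank $r$ carries at most $5-r$ vectors. A line that meets the support of $W$ in exactly one point carries none.

Suppose five lines carry no vector. Then at least eight carry five, and so miss the support. Four points meet at least 14 lines, so the support has two or three points. It then has at least eight tangents, and $n\leqslant65$. Hence at most four lines carry no vector.

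The integer vectors of $W$ reduce modulo 2 to a binary code of dimension 2. Let $Y_1,Y_2,Y_3$ be the supports of its nonzero words, with sizes $y_1\leqslant y_2\leqslant y_3$. Note that $y_1+y_2+y_3\leqslant42$. Each $Y_i$ meets every line carrying a vector evenly. Through any point, the number of lines meeting $Y_i$ oddly has the parity of $y_i$. So if there is one such line, there are at least five. Thus $Y_i$ meets all lines evenly. Counting incident points and pairs determines the numbers $z_0$ and $z_4$ of lines meeting it in 0 and 4 points:
\[
\begin{array}{c|cccccc}
y_i&6&8&10&12&14&16\\\hline
z_0&6&3&1&0&0&1\\
z_4&0&2&5&9&14&20
\end{array}
\]
Let $n_0$ lines miss all three sets, and let $n_1$ miss exactly one. Then $3n_0+n_1=\sum z_0(y_i)$. Let $n_2$ lines meet all three sets and carry three vectors. Then $n\leqslant42+3n_0+2n_1+n_2$.

Up to signs and order, three vectors on one line are proportional to $(1,1,1,1,1)$, $(-1,-1,1,1,1)$, and $(-1,1,-1,1,1)$. The integer vectors orthogonal to these reduce to the span of $11110$ and $11101$. So each line counted by $n_2$ meets two of the $Y_i$ in four points. Therefore $n_2\leqslant z_4(y_1)+z_4(y_2)$, and
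\[
n\leqslant42+2\textstyle\sum z_0(y_i)+z_4(y_1)+z_4(y_2)-3n_0.
\]
If $8\leqslant y_2\leqslant14$, the table gives $n\leqslant70$. If $y_2=16$, then $Y_2$ and $Y_3$ are complements of lines and $y_1=8$. So $n_0=0$, $n_1=5$, $n_2\leqslant16$, and $n\leqslant68$. If $y_2=6$, put $i=|Y_1\cap Y_2|$. Since $\sum_\ell|\ell\cap Y_1||\ell\cap Y_2|=36+4i$, exactly $9+i$ lines meet both sets. Hence $n_0=i$, and $n\leqslant66+2z_0(12-2i)-3i\leqslant69$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We now know that $R=D_4A_2^9$. The blocks of type $(2,2,2)$ are the lines of the affine plane $\mathbb F_3^2$. Each of their vectors has a projection of norm $1/2$ onto the 3-dimensional space $R^\perp$.

Suppose all nine copies of $A_2$ are active. The compression of $F$ to $R^\perp$ has trace 36, so the three largest eigenvalues of $F$ have sum at least 36. Thus $\tr F^2\geqslant3\cdot12^2+16\cdot9^2=1728$, and \eqref{eq:F} gives equality. It follows that $F$ acts as 12 on $R^\perp$ and as 9 on the rest of $V$. In particular, $W$ lies in the span of $A_2^9$.

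For an active root $\rho$, let $y_\rho$ be three times its projection onto $W$. Then $(y_\rho,y_{\rho'})=9(\rho,\rho')-\rho^\top F\rho'$ is an integer, and $|y_\rho|^2=18-m(\rho)$. Any $y$ in the lattice generated by the $y_\rho$ satisfies $27|y|^2=\sum(y,y_\rho)^2$, summed over the active positive roots. Each $A_2$ contributes an even number to this sum, so the lattice is even.

The three positive roots of an active $A_2$ have projections of norm less than $1/2$ onto $V^\perp$, so their plane projects injectively into $V$. As $N(17)=48$, at least 24 vectors of $X$ are non-orthogonal to this $A_2$. Its three values $m(\rho)$ thus have sum at least 48, and \eqref{eq:kn} forces equality. We obtain three vectors $y_\rho$ with sum zero whose norms are even and add up to 6. They must be roots spanning an $A_2$. Hence $D_4\oplus A_2$ embeds in $U$. By the choice of $K$, some $A_2$ is inactive, a contradiction.

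So one copy of $A_2$ is inactive, and we take it as the origin of $\mathbb F_3^2$. Then $X$ lies in eight blocks, and meets each of them in a Latin square.

Write the vectors of each of the twelve blocks $\ell$ as $s_\ell+\sum_{a\in\ell}\varepsilon_{\ell a}\omega_{a,i_a}$, with $s_\ell\in R^\perp$ and $\varepsilon_{\ell a}=\pm1$. Inner products between different blocks are $\pm1/2$. Hence $s_\ell=\pm s_{\ell'}$ for parallel lines, and $(\varepsilon_{\ell a}s_\ell,\varepsilon_{\ell'a}s_{\ell'})=-1/6$ for lines meeting at $a$. For each $a$, the four vectors $\varepsilon_{\ell a}s_\ell$ thus form a regular tetrahedron on four fixed axes. There are just two such tetrahedra, and they are negatives of each other. After negating $\omega_{a,0},\omega_{a,1},\omega_{a,2}$ for suitable $a$, we have $\varepsilon_{\ell a}s_\ell=t_\ell$ for one fixed tetrahedron. After negating suitable blocks, all $\varepsilon_{\ell a}$ equal 1. So $X$ is a Latin system.
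\end{proof}

Given 73 lines, we could choose a host for all of them and apply this argument to 72. All 73 would lie in eight blocks, which is impossible. This recovers the equality $N(19)=72$ of \cite{DLY,GPZ}.

\section{Systems of 90 lines in 20 dimensions}\label{sec:20}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take $K=A_1^2$. Every active root now has $m\geqslant18$. We treat the five marked rows of Table~\ref{tab}. For $A_1^9$, Lemma~\ref{lem:active} gives $m\leqslant16$, a contradiction. For $D_5A_3^6A_1$, Lemmas~\ref{lem:blocks} and~\ref{lem:caps} give $n\leqslant4\cdot16+3\cdot8=88$.

\emph{Case $A_3A_1^{15}$.} Use the notation from the proof of Lemma~\ref{lem:small}. The $x_a$ span $W$, since $\sigma>14$. If two points are inactive, then at most 22 triples remain and $n\leqslant88$. Suppose exactly one is inactive, and take $a$ with $x_a\ne0$. All six triples through $a$ are heavy, so its class has at least 13 members. Then no triple carries four vectors, and $n\leqslant84$. If no point is inactive, then $\dim W=2$, so there are at least two nonzero classes. Each point in them is on at least four heavy triples. So both classes have at least nine of the 15 points, which is impossible.

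\emph{Case $D_4A_1^{21}$.} Here $V$ is the hyperplane of $\operatorname{span}\{\rho_p\}$ orthogonal to some vector $x$, with support $Y$ say. Suppose $z$ lines miss $Y$ and $t$ lines meet it exactly once. As in Lemma~\ref{lem:plane}, $90\leqslant84+z-4t$. If $t>0$ then $z\geqslant10$, so $|Y|\leqslant2$. But then $(z,t)$ is $(16,5)$ or $(12,8)$, and the inequality fails. So $t=0$, which gives $|Y|\geqslant6$ and $z\geqslant6$. Six lines cover at least 15 points. Hence $|Y|=6$, the set $Y$ is a hyperoval, and $z=6$.

It follows that every secant carries four vectors and every external line carries five. The secants show that the nonzero coordinates of $x$ agree up to sign, and we negate roots to make them equal. On a secant we then have four sign patterns of length three at mutual distance at least 2, so they have the same product. The external lines were described in the proof of Lemma~\ref{lem:caps}. Thus $X$ is a hyperoval system.

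\emph{Case $A_2A_1^{12}$.} Let $p$ positive roots be active. Then $18p\leqslant180$ by \eqref{eq:kn}, and $90\leqslant2\binom p2$. So $p=10$, and each of the 45 blocks carries two vectors $s_{ab}\pm\frac12(\rho_a+\varepsilon_{ab}\rho_b)$. Here $s_{ab}$, which is defined up to sign for all 66 pairs, lies in $R^\perp\cong\R^{11}$.

The $300-4\cdot66=36$ vectors of $\Omega$ non-orthogonal to $A_2$ form 12 blocks $\{y+\omega_i\}$. The vectors $y\in R^\perp$ have norm $11/6$ and inner products $-1/6$, so they form a regular simplex. Since $(s_{ab},y)=\pm1/2$, each $s_{ab}$ splits its vertices into two hexads, and is determined up to sign by this splitting. Two such vectors, with positive hexads $H$ and $H'$, have inner product $(|H\cap H'|-3)/2$. This must be $0$ if their pairs meet, and $\pm1/2$ otherwise.

The 132 hexads therefore share at most four points pairwise, and so form a Steiner system $S(5,6,12)$. This system is unique, and its group is transitive on hexads \cite[Chapter 10]{CS}. Orthogonality among the $s_{ab}$ is the line graph of $K_{12}$, so it determines their labels up to a permutation. Hence we may identify the $s_{ab}$, and the inactive pair, with those of Section~\ref{sec:con}. By \eqref{eq:dod}, $V\supseteq R^\perp$, so the vectors $\rho_a+\varepsilon_{ab}\rho_b$ span only nine dimensions. The coordinates of their common normal agree up to sign. After negating roots, all $\varepsilon_{ab}$ equal $-1$, and $X$ is the dodecad system.
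\end{proof}

In both surviving cases, $V$ contains at most 90 equiangular vectors of $\Omega$. As in Section~\ref{sec:19}, this recovers the equality $N(20)=90$ of \cite{DLY}.

\section{Dimensions 21 and 22}\label{sec:21}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Take $K=0$. If $k\geqslant1$ then some root is active, and Lemma~\ref{lem:active} gives $n\leqslant N(d-1)+3(d-1)/2$. This means $n\leqslant120$ for $d=21$, and $n\leqslant157$ for $d=22$. For larger $n$ we therefore have $k=0$ and $R=A_2$. By Proposition~\ref{prop:theta} and Lemma~\ref{lem:count}, $\Omega$ is then a system of 276 equiangular lines in $R^\perp\cong\R^{23}$. By \cite{GoS}, it is the Witt system.

Now let $(d,n)$ be $(22,176)$ or $(21,126)$. Put $j=23-d$, and let $P$ be the projection onto the orthogonal complement of $V$ in $\R^{23}$. From \eqref{eq:two} and \eqref{eq:four},
\[
\sum_{u\in\Omega\setminus X}|Pu|^2=30j,\qquad\sum_{u\in\Omega\setminus X}|Pu|^4=3j(j+2).
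\]
These sums have 100 or 150 terms, so equality holds in the Cauchy--Schwarz inequality. Thus $|Pu|^2=(j+2)/10$ for all $u\in\Omega\setminus X$. Call $x\in\R^{23}$ \textbf{special} if it has norm $10/3$ and integer inner products with all of $\Omega$. For $j=1$, we conclude that $X=\Omega\cap x^\perp$ for a special vector $x$.

Let $j=2$. By \eqref{eq:F}, $F$ acts as 15 on $V$. For $u,u'\in\Omega\setminus X$, the number $15(u,u')-15(Pu,Pu')=u^\top Fu'$ is a sum of 126 terms $\pm1/4$. Hence the angle between $Pu$ and $Pu'$ has cosine $\pm i/12$ for an integer $0\leqslant i\leqslant12$. The projections lie in a rational plane, so $144-i^2$ has the same class modulo squares for all non-parallel pairs. For $i=0,\dots,11$, the squarefree parts of $144-i^2$ are
\[
1,\ 143,\ 35,\ 15,\ 2,\ 119,\ 3,\ 95,\ 5,\ 7,\ 11,\ 23.
\]
These are distinct, so the projections span equiangular lines in the plane. There are at least three such lines, because $\sum(u,x)^4=9|x|^4$ on the plane. So there are exactly three, at angle $\pi/3$. Their normals give special vectors $x_1,x_2$ with $(x_1,x_2)=-5/3$ and $X=\Omega\cap x_1^\perp\cap x_2^\perp$.

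It remains to prove that $x$, and the pair $(x_1,x_2)$, are unique up to symmetries of the Witt system. Write the Leech lattice $\Lambda$ in the usual coordinates $e_0,\dots,e_{23}$, with the inner product divided by 8, and let $w=(5,1^{23})$. The Witt system consists of the vectors $v-w/2$, where $v$ is $4e_0+4e_i$ $(i\neq0)$ or twice an octad containing $0$. Let $L$ be generated by $w$ and these $v$. Then $(L,w)\subseteq3\Z$ and $24e_0\in L$. Also $L+8\Z e_0=\Lambda$, since the octads containing $0$ span the Golay code. Therefore $L^*=\Lambda+\Z w/3$.

A special vector lies in $L^*\cap w^\perp$. So it equals $\pm(v-w/3)$, where $v\in\Lambda$ has norm 4 and $(v,w)=2$. The stabiliser $Co_3$ of $w$ acts transitively on the 11178 such vectors $v$, with point stabiliser $HS$ and rank 5; see \cite[Chapter 10]{CS} and \cite{Atlas}. This settles $j=1$. For $j=2$, integrality of $(v_1,v_2)$ forces the signs of $x_1$ and $x_2$ to agree, and then $(v_1,v_2)=-1$. The inner products $4,2,1,0$ occur among the doubled octads missing $0$. As the rank is 5, the pairs with inner product $-1$ form a single orbit.
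\end{proof}

\section{Rational systems of 57 lines in 18 dimensions}\label{sec:18}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The condition on the spanning vectors says that $V_\Q\cong\Q^{18}$. Over $\Q$ we have $A_9\oplus\langle10\rangle\cong\Z^{10}$ and $\langle10,10\rangle\cong\Z^2$. By Witt cancellation, every colouring system satisfies the condition.

Conversely, suppose $V_\Q\cong\Q^{18}$. Over $\Q$ we have $\Z^2\cong A_1^2$ and $A_1\oplus E_7\cong E_8\cong\Z^8$. So we may take $K=E_7$, and it spans $V^\perp$. Active roots have $m\geqslant9$, so no root has a projection of norm $1/2$ onto $V$. Hence $K$ does not lie in an $E_8$, and it is a component of $R$.

If some $u\in\Omega$ were non-orthogonal to $E_7$, its projection onto $V$ would be a unit vector whose inner products with $X$ lie in $\frac12+\Z$. Then $F$ would have an eigenvalue at least $57/4$. This gives $\tr F^2\geqslant(57/4)^2+(513/4)^2/17$, contrary to \eqref{eq:F}. So Lemma~\ref{lem:count}(d) gives $k=25$, and $|\Omega|=576$. The other components have $h_i\leqslant10$, $\sum r_ih_i=180$, and $\sum r_ih_i^2=1800$. Thus they form $D_6^3$ or $A_9^2$.

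For $D_6^3$, every block has type $(10,15)$ and size 192, so there are three. The bound \eqref{eq:cross} applies with $(r,p)=(6,16)$, and gives $n\leqslant3\cdot18$, a contradiction.

For $A_9^2$, the types are $(9,16)$ and $(25)$, of sizes 450 and 126, so there is one block of each. The first supplies all 160 vectors non-orthogonal to a root of the component where $w=16$. So the second involves the component where $w=9$. In suitable coordinates, the blocks consist of all $(\pi(\{i\}),\pi(e))$ with $|e|=2$, and all $(\pi(B),0)$ with $|B|=5$. In the first block, $X$ gives a proper colouring of some edges of $K_{10}$. In the second, it gives 5-sets that pairwise share 2 or 3 elements. Thirteen such sets, together with any proper colouring of all 45 edges, would give 58 lines, contrary to $N(18)=57$ \cite{DLY}. So there are twelve sets, every edge is coloured, and $X$ is a colouring system.
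\end{proof}

\section{Conclusion}

Together with \cite{GoS}, Theorem~\ref{thm:main} describes every largest equiangular line system in dimensions 19 to 23. We have not counted the isometry classes of Latin systems or of hyperoval systems.

Dimension 17 and the general case in dimension 18 remain open. Section~\ref{sec:host} applies there with the same proofs, but $V^\perp$ is larger and more subspaces must be examined. The systems in \cite{MSY} show that the rationality hypothesis in part (i) is a real restriction. Their authors report finding no 57-line system outside their family and that of \cite{LMTY}. It would be interesting to know whether these two families are the only ones.

\begin{thebibliography}{99}
\bibitem{Bor} R.E. Borcherds, \emph{Classification of positive definite lattices}, Duke Math. J. 105 (2000).
\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker, and R.A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
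\bibitem{CS} J.H. Conway and N.J.A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem{DLY} V. Djaljapayan, Z.-Q. Liao, and W.-H. Yu, \emph{Extremal equiangular lines in fixed dimension and at a prescribed angle}, arXiv:2611.34855.
\bibitem{FMJ} M. Fickus, D.G. Mixon, and J. Jasper, \emph{Equiangular tight frames from hyperovals}, arXiv:1602.05557.
\bibitem{GoS} J.-M. Goethals and J.J. Seidel, \emph{The regular two-graph on 276 vertices}, Discrete Math. 12 (1975).
\bibitem{GPZ} G. Greaves, H.A. Phan, and H. Zhu, \emph{Equiangular lines in dimension 19 and the lattice of a Seidel matrix}, arXiv:2612.07140.
\bibitem{GS} G.R.W. Greaves and J. Syatriadi, \emph{Real equiangular lines in dimension 18 and the Jacobi identity for complementary subgraphs}, J. Combin. Theory Ser. A 201 (2024).
\bibitem{GSY} G.R.W. Greaves, J. Syatriadi, and P. Yatsyna, \emph{Equiangular lines in Euclidean spaces: dimensions 17 and 18}, Math. Comp. 92 (2023), 1867--1903.
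\bibitem{Koh} W. Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. 248 (1980).
\bibitem{LS} P.W.H. Lemmens and J.J. Seidel, \emph{Equiangular lines}, J. Algebra 24 (1973).
\bibitem{LMTY} Y.-c.R. Lin, A. Munemasa, T. Taniguchi, and K. Yoshino, \emph{Sets of equiangular lines in dimension 18 constructed from $A_9\oplus A_9\oplus A_1$}, arXiv:2503.06377.
\bibitem{MSY} A. Munemasa, F. Sz\"oll\H{o}si, and K. Yoshino, \emph{Sets of equiangular lines in dimension 18 constructed from $A_5^3\oplus A_1^4$}, arXiv:2606.10421.
\bibitem{OM} O.T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{Tay} D.E. Taylor, \emph{Regular 2-graphs}, Proc. London Math. Soc. (3) 35 (1977).
\end{thebibliography}
\end{document}
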